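\documentclass[preprint, 12pt]{elsarticle}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{problem}{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\def\cl{{\rm cl}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\OM{\mathcal{O}}
\def\one{\mathbf{1}}

\begin{document}
\begin{frontmatter}
\title{Colouring the pregeometries of Hrushovski constructions. \\ Hadwiger's conjecture for oriented gammoids.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite subpregeometries of Hrushovski's ab initio constructions are the matroids known as gammoids. By changing the relations which present a gammoid, we show that dependence over any of its hyperplanes is governed by a labelled tree. We deduce that every orientation of a loopless gammoid has a nowhere-zero $3$-coflow. This settles Hadwiger's conjecture for oriented gammoids, which was previously known for several special families.
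\end{abstract}
\end{frontmatter}

\section{Introduction}

A proper colouring of a graph with the integers $0,\ldots,k-1$ can be recorded by orienting the edges and writing on each one the difference of the colours at its ends. The resulting vector is an integer combination of signed cuts, and its entries are non-zero and smaller than $k$ in absolute value. Hochst\"attler and Ne\v{s}et\v{r}il \cite{HN} used this description to define colourings of an arbitrary oriented matroid: the signed cuts become signed cocircuits, and a vector of this kind is called a \textit{nowhere-zero $k$-coflow} (see also \cite{HNi}). The first non-trivial case of Hadwiger's conjecture is the classical theorem that graphs with no $K_4$-minor are $3$-colourable. The corresponding conjecture for oriented matroids says that a loopless oriented matroid with no $M(K_4)$-minor has a nowhere-zero $3$-coflow.

The main test case has been the class of \textit{gammoids}, the matroids defined by systems of disjoint paths in directed graphs. This is the closure of the class of transversal matroids under minors, and it does not contain $M(K_4)$. Goddyn, Hochst\"attler and Neudauer \cite{GHN} introduced the \textit{generalized series-parallel} (GSP) oriented matroids and showed that these are $3$-colourable. They proved that oriented bicircular matroids are GSP by finding a \textit{positive coline}, that is, a closed set of codimension two for which more than half of the hyperplanes containing it have just one further point. They conjectured that every simple gammoid of rank at least two has such a coline, which would give the same conclusion for all gammoids. Positive colines were then found in lattice path matroids by Albrecht and Hochst\"attler \cite{AH} and in positroids by Chidiac and Hochst\"attler \cite{CH}. However, Guzm\'an-Pro and Hochst\"attler \cite{GH} showed that there are gammoids with no positive coline. They observed that two hyperplanes of the above kind on a common coline are enough, and used this to deal with the duals of bicircular matroids. The colouring problem for gammoids in general was left open, and it is the problem which we solve here.

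Our approach comes from model theory. In Hrushovski's construction \cite{EH}, one assigns to a finite relational structure a \textit{predimension}, namely its number of points minus its number of relations, and obtains a pregeometry by minimizing the predimension over supersets. Evans \cite{DE} observed that the finite pregeometries which arise in this way are the strict gammoids. Together with the embedding theorem of Evans and Ferreira (\cite{EF}, Theorem 3.8), this identifies the gammoids with the finite subpregeometries of the pregeometry of Hrushovski's $n$-ary generic structure $\M_n$, for any $n\geq 3$.

The paper is arranged as follows. Section \ref{sec2} recalls what we need about predimensions and gammoids. In Section \ref{sec3} we show that the relations lying over a hyperplane can be cut down to the edges of a tree. In Section \ref{sec4} this gives a description of dependence over a hyperplane in an arbitrary simple gammoid (Theorem \ref{tree}). It follows that, in rank at least two, every hyperplane of least size can be turned into another hyperplane by exchanging a single point (Corollary \ref{exchange}). Section \ref{sec5} contains the main result: \textit{every oriented gammoid is GSP, and if it has no loops then it has a nowhere-zero $3$-coflow} (Theorems \ref{gsp} and \ref{main}). The orientation is arbitrary and need not be realizable. This includes the colouring theorems for the four families mentioned above, and covers all transversal matroids and their duals. We do not prove the conjecture for all oriented matroids with no $M(K_4)$-minor, and Section \ref{sec6} explains where the method stops.

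The lemmas of Section \ref{sec3} resemble the `Changing Lemmas' of \cite{EF}. A pregeometry does not remember the relations which present it, so these may be replaced by more convenient ones, after which the predimension of a closed set tells us exactly how many relations it contains. In \cite{EF} the change is made inside a self-sufficient set. Here it is made outside a closed set, and we ask it to preserve only those closed sets which meet the given one in codimension one. The selection of the tree is an instance of a theorem of Lov\'asz \cite{LL}. The two steps which lead from a pair of hyperplanes to a colouring are due to the authors of \cite{GH} and \cite{GHN}. We include proofs of these three results.

\section{Predimensions and gammoids}\label{sec2}

The material in this section is known: see \cite{EH} and \cite{DE} for predimensions, and \cite{Ox} for matroids. All sets are finite, and we use `pregeometry' and `matroid' interchangeably. A matroid is \textit{simple} if it has no loops and no parallel pairs. A \textit{hyperplane} is a closed set of codimension one and a \textit{coline} is a closed set of codimension two.

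\begin{defn}\rm
A \textit{set system} $\A=(A,R)$ consists of a set $A$ and a family $R$ of non-empty subsets of $A$, called \textit{relations}. A set may occur more than once in $R$, and its occurrences are then regarded as different relations. For $X\subseteq A$ let $R[X]$ be the family of relations contained in $X$, and put
$$\delta(X)=|X|-|R[X]|.$$
We write $\A\in\C$ if $\delta(X)\geq 0$ for all $X\subseteq A$. In this case the \textit{dimension} of $X$ is
$$d(X)=\min\{\delta(Y):X\subseteq Y\subseteq A\}.$$
\end{defn}

The function $d$ is the rank function of a matroid on $A$ (\cite{DE}, Section 1). We denote this matroid by $PG(\A)$ and its closure operation by $\cl$.

\begin{lem}\label{closed}
Let $\A\in\C$ and let $F$ be closed in $PG(\A)$. Then $\delta(F)=d(F)$, and $\delta(Y)\geq\delta(F)+1$ whenever $F\subsetneq Y\subseteq A$.
\end{lem}

\begin{proof}
If $F\subsetneq Y$ then $\delta(Y)\geq d(Y)\geq d(F)+1$, because $F$ is closed. So the minimum defining $d(F)$ is attained at $F$ itself.
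\end{proof}

\begin{defn}\rm
Let $D$ be a directed graph with vertex set $A$ and let $Z\subseteq A$. Call $X\subseteq A$ independent if there are $|X|$ vertex-disjoint directed paths from $X$ to $Z$, where paths of length zero are allowed. This defines a matroid on $A$, called a \textit{strict gammoid}. A \textit{gammoid} is a restriction of a strict gammoid.
\end{defn}

We shall use the theorem that minors and duals of gammoids are gammoids (\cite{Ma}, \cite{IP}; see also \cite{Ox}). The following is the direction we need of the correspondence in Section 2 of \cite{DE}.

\begin{prop}\label{present}
Every gammoid is a restriction of $PG(\A)$ for some $\A\in\C$.
\end{prop}

\begin{proof}
Given $D$ and $Z$, take one relation for each $v\in A\setminus Z$, consisting of $v$ and its out-neighbours. For $Y\subseteq A$ let $\partial Y$ be the set of points of $Y$ which lie in $Z$ or have an out-neighbour outside $Y$. Then $\delta(Y)=|\partial Y|$, so the set system is in $\C$.

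By Menger's theorem, the rank of $X$ in the strict gammoid is the least size of a set $K$ meeting all directed paths from $X$ to $Z$. If $X\subseteq Y$ then $\partial Y$ is such a set. Conversely, given such a $K$, let $Y$ consist of the last vertices of the directed walks which start in $X$ and have no vertex in $K$, except possibly the last. Then $X\subseteq Y$. A point of $Y\setminus K$ is not in $Z$ and has all of its out-neighbours in $Y$, so $\partial Y\subseteq K$. Hence the rank of $X$ is $d(X)$.
\end{proof}

\section{Changing the relations over a hyperplane}\label{sec3}

A relation may have many points outside a given hyperplane. We show in this section that two of them are enough for our purposes. The change is made in two stages: we first cut the relations down to the edges of a tree, and then attach to each edge the part of the hyperplane on which it depends.

\begin{nota}\rm\label{setup}
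Throughout the section $\A=(A,R)\in\C$, and $H\subseteq F$ are closed sets of $PG(\A)$ with $d(F)=d(H)+1$. We put
$$U=F\setminus H\quad\text{and}\quad S=R[F]\setminus R[H].$$
\end{nota}

\begin{lem}[First Changing Lemma]\label{first}
Each $r\in S$ can be replaced by a two-element set $r'\subseteq r\cap U$ in such a way that the following hold.
\begin{enumerate}
\item[(i)] The sets $r'$ are distinct and are the edges of a tree $T$ with vertex set $U$.
\item[(ii)] Suppose $G\subseteq F$ is closed and $d(G)=d(G\cap H)+1$. Then for $r\in S$ we have $r'\subseteq G$ if and only if $r\subseteq G$, so the change does not affect the predimension of $G$. Moreover, $G\setminus H$ is the vertex set of a subtree of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
The proof consists of two applications of Lemma \ref{closed}. Applied to $H$, it gives the inequalities needed to choose the tree. Applied to $G$, it shows that $G$ contains so many edges of the tree that it has to be connected.

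As $F$ and $H$ are closed, we have $1=\delta(F)-\delta(H)=|U|-|S|$. Let $S_0$ be a non-empty subfamily of $S$, and let $P(S_0)$ be the set of points of $U$ which lie in some member of $S_0$. This set is non-empty, so
$$\delta(H)+1\leq\delta(H\cup P(S_0))\leq\delta(H)+|P(S_0)|-|S_0|.$$
Thus
\begin{equation}\label{surplus}
|P(S_0)|\geq|S_0|+1.
\end{equation}

Fix $u\in U$. By (\ref{surplus}) the sets $(r\cap U)\setminus\{u\}$, for $r\in S$, satisfy the hypothesis of Hall's marriage theorem. Since $|S|=|U|-1$, there is a bijection $t:S\to U\setminus\{u\}$ with $t(r)\in r$ for all $r$.

We grow the tree from the vertex $u$. Suppose that we have a tree on a set $V$ with $u\in V\subsetneq U$, whose edges have been chosen from the relations in $t^{-1}(V\setminus\{u\})$. The family $S_0=t^{-1}(U\setminus V)$ has $|U\setminus V|$ members, so by (\ref{surplus}) the set $P(S_0)$ is not contained in $U\setminus V$. Choose $r\in S_0$ and $v\in r\cap V$. Put $r'=\{v,t(r)\}$, and add this edge and the new vertex $t(r)$ to the tree. When the process stops we have $V=U$, and every member of $S$ has been used exactly once. This proves (i).

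For (ii), note that $G\cap H$ is closed, so $\delta(G)-\delta(G\cap H)=1$. Hence exactly $|G\setminus H|-1$ members of $S$ are contained in $G$. The corresponding edges of $T$ lie in $G\setminus H$. A graph with $m$ vertices, $m-1$ edges and no cycles is connected, so these edges form a tree on $G\setminus H$. Any further edge of $T$ inside $G\setminus H$ would create a cycle, so there is none.
\end{proof}

Now fix a basis $B$ of $H$. If $u,v\in U$, then $B\cup\{u\}$ is a basis of $F$, and so there is a least subset of it whose closure contains $v$. This subset contains $u$, because $v\notin H$. We write it as $\lambda(u,v)\cup\{u\}$ with $\lambda(u,v)\subseteq B$. Thus for all $B_0\subseteq B$,
\begin{equation}\label{label}
v\in\cl(B_0\cup\{u\})\quad\Longleftrightarrow\quad\lambda(u,v)\subseteq B_0.
\end{equation}
Since neither $u$ nor $v$ is in $\cl(B_0)$, the exchange property gives $\lambda(u,v)=\lambda(v,u)$. If $e=\{u,v\}$ is an edge of $T$, we call $\lambda(e)=\lambda(u,v)$ its \textit{label}.

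\begin{lem}[Second Changing Lemma]\label{second}
Let $T$ be as in Lemma \ref{first}.
\begin{enumerate}
\item[(i)] For $x,y\in U$, the set $\lambda(x,y)$ is the union of the labels on the path from $x$ to $y$ in $T$.
\item[(ii)] Let $\A^*$ be the set system on $B\cup U$ whose relations are the sets $r'\cup\lambda(r')$, for $r\in S$. Then $\A^*\in\C$, and for $B_0\subseteq B$ and $x\in U$ the closure of $B_0\cup\{x\}$ in $PG(\A^*)$ is $\cl(B_0\cup\{x\})\cap(B\cup U)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x=v_0,v_1,\ldots,v_k=y$ be the path and let $B_1$ be the union of its labels. By (\ref{label}), each $v_{i+1}$ is in $\cl(B_1\cup\{v_i\})$. So $y\in\cl(B_1\cup\{x\})$, and therefore $\lambda(x,y)\subseteq B_1$.

For the other inclusion put $B_0=\lambda(x,y)$ and $G=\cl(B_0\cup\{x\})$. Then $G\subseteq F$ and $d(G)=|B_0|+1$. The set $G\cap H$ is closed, contains $B_0$ and omits $x$, so it has dimension $|B_0|$. Thus Lemma \ref{first}(ii) applies to $G$. As $x,y\in G\setminus H$, the whole path lies in $G$. For each $i$ the set $B_0\cup\{v_i\}$ is independent and is therefore a basis of $G$. Hence $v_{i+1}\in\cl(B_0\cup\{v_i\})$, and (\ref{label}) gives $\lambda(v_i,v_{i+1})\subseteq B_0$. So $B_1\subseteq B_0$.

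(ii) For $B_0\subseteq B$, let $T(B_0)$ be the forest on $U$ formed by the edges whose labels are contained in $B_0$. The predimension in $\A^*$ of a set $X\subseteq B\cup U$ is $|X\cap B|$ plus the number of components of the graph induced by $T(X\cap B)$ on $X\cap U$. In particular $\A^*\in\C$. Among the sets $X$ containing $B_0\cup\{x\}$, the least value of this is $|B_0|+1$. It is attained exactly when $X\cap B=B_0$ and $X\cap U$ is connected in $T(B_0)$. The closure of $B_0\cup\{x\}$ in $PG(\A^*)$ is the union of the sets attaining the minimum, so it consists of $B_0$ and the component of $x$ in $T(B_0)$. By (i) and (\ref{label}), this component is $\cl(B_0\cup\{x\})\cap U$. Finally, $\cl(B_0\cup\{x\})\cap B=B_0$, as $B\cup\{x\}$ is independent.
\end{proof}

\section{Hyperplanes in gammoids}\label{sec4}

A gammoid usually contains only some of the points of a set system which presents it. This causes no difficulty for the description in the previous section, since the missing points can be kept as interior vertices of the tree. By a \textit{leaf} we mean a vertex of degree one.

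\begin{thm}\label{tree}
Let $M$ be a simple gammoid on a set $E$, let $H$ be a hyperplane of $M$ and let $B$ be a basis of $H$. Then there is a tree $T$, with edges labelled by non-empty subsets of $B$, such that:
\begin{enumerate}
\item[(i)] every point of $E\setminus H$ is a vertex of $T$, and every leaf of $T$ is in $E\setminus H$;
\item[(ii)] for $x,y\in E\setminus H$ and $B_0\subseteq B$, we have $y\in\cl_M(B_0\cup\{x\})$ if and only if every label on the path from $x$ to $y$ is contained in $B_0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{present}, $M$ is the restriction to $E$ of some $PG(\A)$. The closed sets $\cl(H)\subseteq\cl(E)$ of $PG(\A)$ are as in Notation \ref{setup}, and $B$ is a basis of $\cl(H)$. As $H$ is closed in $M$, we have $E\setminus H\subseteq\cl(E)\setminus\cl(H)$. The First Changing Lemma gives a tree whose vertex set contains $E\setminus H$. By (\ref{label}) and the Second Changing Lemma, its labelling satisfies (ii).

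Contract all edges whose label is empty. If distinct points $x,y\in E\setminus H$ were identified by this, then (ii) with $B_0=\emptyset$ would give $y\in\cl_M(\{x\})$, which is impossible as $M$ is simple. So we may still regard $E\setminus H$ as a set of vertices, and (ii) still holds. Finally, delete leaves which are not in $E\setminus H$ until there are none left. This does not affect the paths between points of $E\setminus H$.
\end{proof}

Looking at a leaf of the tree, we obtain a hyperplane which has only one point outside $H$.

\begin{thm}\label{isolate}
Let $M$ be a simple gammoid of rank at least $2$ on a set $E$. Let $H$ be a hyperplane and $B$ a basis of $H$. Then there are $b\in B$ and $x\in E\setminus H$ such that
$$\cl_M(B\setminus\{b\})\cup\{x\}$$
is a hyperplane of $M$.
\end{thm}

\begin{proof}
For $b\in B$ and $x\in E\setminus H$, put $L=\cl_M(B\setminus\{b\})$ and $G=\cl_M(L\cup\{x\})$. Then $L$ is a coline and $G$ is a hyperplane. The set $G\cap H$ is closed, contains $L$ and omits $x$, so it equals $L$. It is therefore enough to choose $b$ and $x$ so that $G\setminus H=\{x\}$.

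If $E\setminus H$ has only one point then any $b\in B$ will do; note that $B\neq\emptyset$ by the assumption on the rank. Otherwise the tree of Theorem \ref{tree} has a leaf $x$, which is in $E\setminus H$. Let $b$ belong to the label of the edge at $x$. The path from $x$ to any other $y\in E\setminus H$ uses this edge, so $y\notin G$ by Theorem \ref{tree}(ii).
\end{proof}

\begin{cor}\label{exchange}
Let $M$ be a simple gammoid of rank at least $2$, and let $H$ be a hyperplane with the least possible number of points. Then there are $f\in H$ and $e\notin H$ such that $L=H\setminus\{f\}$ is a coline and $L\cup\{e\}$ is a hyperplane.
\end{cor}

\begin{proof}
Theorem \ref{isolate} gives a coline $L\subsetneq H$ and a point $e\notin H$ such that $L\cup\{e\}$ is a hyperplane. By the choice of $H$ we have $|H|\leq|L|+1$, so $H\setminus L$ is a single point.
\end{proof}

\begin{rem}\rm
(1) The corollary gives a coline contained in two hyperplanes which each have just one further point, and we cannot ask for three. Take the gammoid on $\{a,b,c,d,e\}$ given by the relations $\{a,b,c\}$ and $\{a,d,e\}$. It has rank $3$, so its colines are its points, and no point lies on more than two $2$-point lines.

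(2) The complements of hyperplanes are the circuits of the dual. So if the dual of a gammoid is simple and has rank at least $2$, then for every longest circuit $C$ of the gammoid there are $e\in C$ and $f\notin C$ such that $(C\setminus\{e\})\cup\{f\}$ is a circuit.
\end{rem}

\section{Nowhere-zero coflows}\label{sec5}

We now turn to colourings. Our reference for oriented matroids is \cite{OM}. If $\OM$ is an oriented matroid on $E$, we regard its signed cocircuits as vectors in $\{0,1,-1\}^E$. Each cocircuit of the underlying matroid is the support of exactly two of these, which are negatives of each other. An \textit{oriented gammoid} is an oriented matroid whose underlying matroid is a gammoid. We write $\one_X$ for the characteristic vector of $X\subseteq E$.

\begin{defn}\rm
A \textit{coflow} of $\OM$ is an integer linear combination of signed cocircuits. A coflow $z$ is a \textit{nowhere-zero $k$-coflow} if $0<|z(e)|<k$ for all $e\in E$. \textit{Flows} and \textit{nowhere-zero $k$-flows} are defined in the same way from the signed circuits.

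We say that $\OM$ is \textit{GSP} if each of its non-empty simple minors has a coflow with values in $\{0,1,-1\}$ which has one or two non-zero entries.
\end{defn}

We need three standard facts from \cite{OM}.
\begin{enumerate}
\item[(O1)] The signed cocircuits of a contraction $\OM/X$ are the restrictions to $E\setminus X$ of the signed cocircuits of $\OM$ which vanish on $X$. So a coflow of $\OM/X$, extended by zero, is a coflow of $\OM$.
\item[(O2)] If $e$ and $f$ are parallel, there is $\varepsilon\in\{1,-1\}$ such that $c(f)=\varepsilon c(e)$ for every signed cocircuit $c$ of $\OM$. The signed cocircuits of $\OM\setminus f$ are the restrictions of those of $\OM$. So a nowhere-zero $k$-coflow of $\OM\setminus f$ extends to one of $\OM$.
\item[(O3)] An oriented matroid of rank $2$ is realizable by vectors in $\mathbb{R}^2$.
\end{enumerate}

The next lemma is the observation of Guzm\'an-Pro and Hochst\"attler \cite{GH} mentioned in the Introduction.

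\begin{lem}\label{short}
Let $L$ be a coline of an oriented matroid $\OM$. Suppose that $L\cup\{e\}$ and $L\cup\{f\}$ are distinct hyperplanes. Then $\OM$ has a coflow with values in $\{0,1,-1\}$ and support $\{e,f\}$.
\end{lem}

\begin{proof}
By (O1) it is enough to find such a coflow in $\OM/L$. This is loopless of rank $2$, and $\{e\}$ and $\{f\}$ are two of its parallel classes. Reorienting a point changes the sign of one coordinate in all coflows, which does not affect the conclusion. So by (O3) we may assume that $\OM/L$ is realized by vectors in an open half-plane. List the parallel classes as $P_1,\ldots,P_k$ in order of angle. Up to sign, the signed cocircuits are
$$c_i=\sum_{j>i}\one_{P_j}-\sum_{j<i}\one_{P_j}\qquad(1\leq i\leq k).$$
We have $c_i-c_{i+1}=\one_{P_i}+\one_{P_{i+1}}$ for $i<k$. Hence for $i<j$ the vector
$$\sum_{l=i}^{j-1}(-1)^{l-i}(c_l-c_{l+1})=\one_{P_i}+(-1)^{j-i-1}\one_{P_j}$$
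is a coflow. Now take $P_i$ and $P_j$ to be the classes $\{e\}$ and $\{f\}$, in the appropriate order.
\end{proof}

\begin{thm}\label{gsp}
Every oriented gammoid is GSP.
\end{thm}

\begin{proof}
A non-empty simple minor of an oriented gammoid is again an oriented gammoid. If it has rank $1$ then it consists of a single point, and its signed cocircuit is a coflow of the required form. If it has rank at least $2$, apply Corollary \ref{exchange} and Lemma \ref{short}.
\end{proof}

The passage from this to a colouring is the argument of Goddyn, Hochst\"attler and Neudauer \cite{GHN}.

\begin{thm}\label{main}
Every loopless oriented gammoid has a nowhere-zero $3$-coflow.
\end{thm}

\begin{proof}
Let $\OM$ be a loopless oriented gammoid on $E$. We use induction on $|E|$, the case $E=\emptyset$ being trivial. If $\OM$ has a parallel pair, the result follows from (O2) and the inductive hypothesis. So we may assume that $\OM$ is simple and non-empty.

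By Theorem \ref{gsp} there is a coflow $z$ with values in $\{0,1,-1\}$ and support $\{e\}$ or $\{e,f\}$. As $\OM$ is simple, the oriented gammoid $\OM/e$ has no loops. By the inductive hypothesis and (O1), there is a coflow $y$ of $\OM$ with $y(e)=0$ and $|y(a)|\in\{1,2\}$ for all $a\neq e$.

If the support of $z$ is $\{e\}$, then $y+z$ is a nowhere-zero $3$-coflow. Otherwise, replacing $z$ by $-z$ if necessary, we may suppose that $z(f)$ has the same sign as $y(f)$ if $|y(f)|=1$, and the opposite sign if $|y(f)|=2$. Then $y+z$ has absolute value $1$ at $e$, has absolute value $1$ or $2$ at $f$, and agrees with $y$ elsewhere. So again it is a nowhere-zero $3$-coflow.
\end{proof}

\begin{cor}
Every oriented gammoid without coloops has a nowhere-zero $3$-flow.
\end{cor}

\begin{proof}
The dual is a loopless oriented gammoid, and its signed cocircuits are the signed circuits of the original.
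\end{proof}

\begin{rem}\rm
(1) The number $3$ is best possible. The three-point line is a gammoid, and each of its signed cocircuits has two non-zero entries. So every coflow has even coordinate sum, and there is no nowhere-zero $2$-coflow.

(2) The set system is needed only to prove Theorem \ref{isolate}, and not to apply it. Starting from any hyperplane, choose a basis, search for $b$ and $x$ as in that theorem, and pass to the new hyperplane. The number of points decreases at each step until we reach two hyperplanes as in Lemma \ref{short}. Thus the coflow in Theorem \ref{main} can be computed in polynomial time from oracles for the rank function and for the signs on a given cocircuit.
\end{rem}

\section{Matroids which are not gammoids}\label{sec6}

It is natural to ask whether the results of Section \ref{sec4} depend only on the absence of an $M(K_4)$-minor. The following two examples show that they do not. Both are simple of rank $3$, so an $M(K_4)$-minor would be a restriction. Such a restriction consists of four $3$-point lines, no three concurrent, together with the six points in which they meet in pairs.

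\begin{prop}
There is a simple matroid which is representable over $\mathbb{R}$, has no $M(K_4)$-minor, and fails the conclusions of Theorem \ref{isolate} and Corollary \ref{exchange}.
\end{prop}

\begin{proof}
Let $a_1,a_2,a_3,b_1,b_2,b_3$ be algebraically independent real numbers. Take the six points
$$(a_1,b_1),\ (a_2,b_1),\ (a_2,b_2),\ (a_3,b_2),\ (a_3,b_3),\ (a_1,b_3)$$
of the affine plane, together with the horizontal and vertical points at infinity, $p$ and $q$. The only lines with more than two of these points are three lines through $p$ and three lines through $q$. An $M(K_4)$-restriction would use two lines of each kind, and so would contain the four corners of a rectangle. There is no such rectangle among the six points.

The line $H=\{p,q\}$ is a hyperplane of least size. Every other line through $p$ or $q$ has two points outside $H$, so both conclusions fail for $H$.
\end{proof}

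In this example there are other pairs of lines to which Lemma \ref{short} applies. If we drop orientability, there need be no such pair at all.

\begin{prop}
The affine plane over the field with three elements has no $M(K_4)$-minor, and no two of its hyperplanes have symmetric difference of size $2$.
\end{prop}

\begin{proof}
The lines are the triples of distinct points with sum zero. Four lines $\{a,b,c\}$, $\{a,d,e\}$, $\{f,b,d\}$, $\{f,c,e\}$ would give $2a=-(b+c+d+e)=2f$, and so $a=f$. Thus there is no $M(K_4)$-restriction. Two distinct lines share at most one point, so their symmetric difference has at least four points.
\end{proof}

So an extension of Corollary \ref{exchange} to the whole class would have to use the orientation, which plays no part in Sections \ref{sec3} and \ref{sec4}, and it would have to choose the hyperplane with more care. By the arguments of Section \ref{sec5}, a positive answer to the following (compare \cite{GH}) would prove the conjecture for all oriented matroids with no $M(K_4)$-minor.

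\begin{problem}
Let $M$ be a simple orientable matroid of rank at least $2$ with no $M(K_4)$-minor. Must $M$ have two hyperplanes whose symmetric difference has size $2$?
\end{problem}

\end{document}
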